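# Cohesive membranes under determinant and global injectivity constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the membrane Γ-limit of nonlinear elasticity with cohesive fracture under the constraint det > 0 or det = 1, without assuming an activation threshold. This settles the Barenblatt case left open by Melillo and Reggiani. If the cohesive law has finite initial slope, the limit contains a Cantor term, and no upper growth bound on the stored energy is needed. In all cases, including Griffith fracture, the recovery sequences can be taken globally injective.

## 1. Introduction and main result

Let $\Sigma\subset\mathbb R^2$ be a bounded Lipschitz open set. Put $\Sigma_\rho=\Sigma\times(-\rho/2,\rho/2)$ and $\Omega=\Sigma_1$. Primes denote the first two coordinates. We study

$$E_\rho(u)=\int_\Omega W(\nabla'u\,|\,\rho^{-1}\partial_3u)\,dx+\int_{J_u}\psi\big([u],(\nu_u',\rho^{-1}\nu_{u,3})\big)\,d\mathcal H^2 ,$$

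where $\psi$ is positively 1-homogeneous in the normal. This is the energy per unit thickness of the deformation $y(x',t)=u(x',t/\rho)$ of $\Sigma_\rho$.

### Previous results

Without cracks, the limit $\rho\to0$ was computed under $\det>0$ by Ben Belgacem and by Anza Hafsa and Mandallena [BB, AM], and under $\det=1$ by Conti and Dolzmann [CD]. A Young-measure version appears in [NPP]. With cracks but no constraint, the limit was computed by Braides and Fonseca [BF]. Almi, Reggiani and Solombrino [ARS] treated Griffith fracture under $\det>0$.

The best result known to us with both cracks and constraints is due to Melillo and Reggiani [MR]. It covers both constraints and jump-dependent $\psi$. It requires a $p$-growth bound on $W$ and an activation threshold $\psi\ge\text{const}>0$. Barenblatt's case, in which $\psi(z,\nu)\to0$ as $z\to0$, is stated there as an open problem. None of these works imposes global injectivity.

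In fixed dimension, related relaxation results are [CDSZ] for energies with a threshold, [CFI2] for $\psi\asymp|z|^\gamma$ near zero with $0<\gamma<1$, and [BC, BFM, DD] for $\psi\asymp|z|$ near zero.

### Hypotheses

Fix $p>1$, $c\ge1$ and an interval $\Delta\subset(0,\infty)$ containing $1$. The choices $\Delta=(0,\infty)$ and $\Delta=\{1\}$ give the two determinant constraints.

* **(W)** The function $W:\mathbb R^{3\times3}\to[0,\infty]$ is finite exactly on $\{\det\in\Delta\}$, its restriction to that set is upper semicontinuous, and $W(M)\ge c^{-1}|M|^p-c$.
* **(S1)** The function $\psi$ is upper semicontinuous on $(\mathbb R^3\setminus\{0\})\times\mathbb S^2$ and even: $\psi(-z,-\nu)=\psi(z,\nu)$. The functions $\psi(\cdot,\nu)$, $|\nu|=1$, are equicontinuous on compact subsets of $\mathbb R^3\setminus\{0\}$.
* **(S2)** For $|\nu|=1$ we have $c^{-1}\varphi(|z|)\le\psi(z,\nu)\le c\varphi(|z|)$. Here $\varphi:(0,\infty)\to(0,\infty)$ is nondecreasing, $\varphi(t)/t$ is nonincreasing on $(0,1]$, and $\varphi(t)\le ct$ for $t\ge1$.
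* **(S3)** For every $R$ there is $\tilde R$ such that $\psi(z,\nu)\le\psi(\tilde z,\nu)$ whenever $|z|\le R$ and $|\tilde z|\ge\tilde R$.

We define $E_\rho$ by the formula above on $GSBV_\star(\Omega)$, and as $+\infty$ on all other measurable maps. This space, recalled in Section 2, contains $SBV$ and $GSBV^p$. All maps are $\mathbb R^3$-valued unless stated otherwise.

For $A\in\mathbb R^{3\times2}$ and $\nu\in\mathbb R^2$ put

$$W_0(A)=\inf_{b\in\mathbb R^3}W(A|b),\qquad g(z,\nu)=\inf_{\zeta\in\mathbb R}\psi(z,(\nu,\zeta)),\qquad S(v,U)=\int_{J_v\cap U}g([v],\nu_v)\,d\mathcal H^1 .$$

Let $\mathcal QW_0$ be the supremum of the real-valued quasiconvex functions below $W_0$. For $|\nu|=1$, let $Q_\nu$ be the unit square centred at $0$ with a side normal to $\nu$, and let $u_{z,\nu}=z\mathbf 1_{\{x\cdot\nu>0\}}$. The BV-elliptic envelope of $g$ is given by the cell formula

$$\mathcal Bg(z,\nu)=\inf\{S(w,Q_\nu):\ w\in BV(Q_\nu)\text{ takes finitely many values},\ w=u_{z,\nu}\text{ near }\partial Q_\nu\}.$$

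Finally, write $h^\infty(A)=\limsup_{t\to\infty}h(tA)/t$.

We call $u$ a **cracked embedding** if the corresponding $y$ belongs to $SBV\cap L^\infty(\Sigma_\rho)$ and is a $C^\infty$ diffeomorphism of $\Sigma_\rho\setminus K$ onto its image, with $\det\nabla y\in\Delta$, for some relatively closed piecewise smooth surface $K$ of finite area. By the area formula, such a map satisfies the Ciarlet–Nečas condition.

**Theorem 1.** *Assume (W) and (S1)–(S3). In each case below, $E_\rho$ Γ-converges to $E_0$ with respect to convergence in measure, and the recovery sequences can be chosen to consist of cracked embeddings. We have $E_0(u)=+\infty$ unless $u(x)=v(x')$ with $v$ in the indicated space.*

**(I) Infinite slope.** *Suppose that $\varphi(t)/t\to\infty$ as $t\to0$, and that $W(M)\le c(1+|M|^p)$ when $\det M=1$. Then, for $v\in GSBV_\star(\Sigma)$,*

$$E_0(v)=\int_\Sigma\mathcal QW_0(\nabla v)\,dx+\int_{J_v}\mathcal Bg([v],\nu_v)\,d\mathcal H^1 .$$

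**(II) Finite slope.** *Suppose that $\varphi(t)/t$ has a finite limit as $t\to0$. Then there is a quasiconvex $F\ge0$ with $C^{-1}|A|-C\le F(A)\le C(1+|A|)$ such that, for $v\in GBV_\star(\Sigma)$,*

$$E_0(v)=\int_\Sigma F(\nabla v)\,dx+\int_\Sigma F^\infty\Big(\frac{dD^cv}{d|D^cv|}\Big)d|D^cv|+\int_{J_v}\mathcal Bg([v],\nu_v)\,d\mathcal H^1 .$$

*If $g^0(z,\nu)=\lim_{t\downarrow0}g(tz,\nu)/t$ exists uniformly for $|z|=|\nu|=1$, then $F$ is the largest real-valued quasiconvex function $h$ satisfying*

$$h\le W_0,\qquad h(A+z\otimes\nu)\le h(A)+g^0(z,\nu)\quad\text{for all }A,z,\nu. \tag{1}$$

### What is new

1. **There is no activation threshold.** The theorem covers power laws, rates such as $t\log(e/t)$, and the Barenblatt and Dugdale laws with finite strength.
2. **Global injectivity does not change the limit.** This strengthens [ARS] and [MR] even under their own hypotheses. For uncracked plates, by contrast, non-interpenetration restricts the limit configurations [OR].
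3. **Case (II) needs no upper growth bound on $W$.** It therefore covers coercive Mooney–Rivlin, Ogden and exponential energies.

Case (I) contains both main theorems of [MR]. Their conditions $(B_1)$–$(B_5)$, with modulus and constants uniform in $\nu$ as used there, imply (S1)–(S3) with $\varphi(t)=\sup\{\psi(z,\nu):|z|\le\max(t,1),\ |\nu|=1\}$. As a by-product, under (S3), Proposition 10 dispenses with the power-law assumption made in [CFI2] for lower semicontinuity of the surface energy.

**Example.** Take Dugdale's law $\psi(z,\nu)=\min\{\sigma|z|,G_c\}\,|\nu|$, and suppose that $\mathcal QW_0$ is convex. Then (1) and the singular value decomposition give

$$F(A)=\inf_B\{\mathcal QW_0(B)+\sigma|A-B|_*\},$$

where $|\cdot|_*$ is the sum of the singular values. Thus the stress of the limit membrane has operator norm at most $\sigma$.

## 2. Preliminaries

We set $\varphi(0)=0$ and give all surface densities the value $0$ at $z=0$. By (S2), $\varphi(t\wedge1)$ is subadditive and at least $\varphi(1)(t\wedge1)$. In case (II), $\varphi(t)\le Ct$ for all $t$.

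For $|\nu|=1$, the infimum defining $g$ can be restricted to $|\zeta|\le c^2$. Hence $g$ inherits (S1)–(S3).

If $A=(A^1|A^2)$ has rank two, the solutions $b$ of $\det(A|b)=d$ are

$$b(A;\lambda,d)=A\lambda+d\,\frac{A^1\times A^2}{|A^1\times A^2|^2},\qquad\lambda\in\mathbb R^2. \tag{2}$$

So $W_0$ is upper semicontinuous, and it is finite exactly on the matrices of rank two.

For $a>0$ fix a 1-Lipschitz map $\tau_a\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ with $\tau_a(z)=z$ for $|z|\le a$ and $\tau_a(z)=0$ for $|z|\ge3a$. Then $|\tau_a|\le2a$.

For $U\subset\mathbb R^2$, let $PA(U)$ consist of the possibly discontinuous maps that are affine on each triangle of a finite conforming triangulation covering $U$. Let $PA_2(U)$ be the subclass in which every gradient has rank two.

Besides standard BV theory [AFP], we use the following results. The set $U$ is always bounded and open.

**(F1)** [DD, Section 2]. The space $GBV_\star(U)$ of Dal Maso–Toader and Donati consists of the maps whose componentwise truncations belong to $BV(U)$ and have uniformly bounded

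$$V(u)=\sum_i\Big(\int_U|\nabla u_i|\,dx+|D^cu_i|(U)+\int_{J_{u_i}}|[u_i]|\wedge1\,d\mathcal H^{n-1}\Big).$$

Such maps have an approximate gradient in $L^1$, a rectifiable jump set with finite traces, and a finite Cantor part. Moreover $\tau_a(u)\in BV(U)$, and the usual chain rule holds. The functional $V$, extended by $+\infty$ outside $GBV_\star$, is lower semicontinuous in measure. We write $GSBV_\star$ for the subspace where $D^cu=0$.

**(F2)** [CFI1, Theorem 1.1]. Let $U\subset\mathbb R^2$ be Lipschitz and $q\ge1$. Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and subadditive, with $\omega^{-1}(0)=\{0\}$. Suppose $v\in SBV(U)$, $\nabla v\in L^q$ and $\int_{J_v}\omega(|[v]|)<\infty$. Then there are $v_j\in PA(U)$ and bi-Lipschitz maps $\Phi_j$ with $v_j\to v$ in $L^1$, $\nabla v_j\to\nabla v$ in $L^q$, $\nabla\Phi_j\to\mathrm{Id}$ in $L^\infty$, and

$$\int_{J_v\cup J_j}\omega(|z_j-[v]|)+\omega(|z_j|+|[v]|)\,|\nu_j-\nu_v|\,d\mathcal H^1\to0 .$$

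Here $J_j=\Phi_j^{-1}(J_{v_j})$, $z_j=[v_j]\circ\Phi_j$ and $\nu_j=\nu_{v_j}\circ\Phi_j$, suitably oriented. If $\mathcal H^1(J_v)<\infty$, then also $\mathcal H^1(J_j\triangle J_v)\to0$.

**(F3)** [AFP, Theorem 4.7] and [K], the latter in the form [CFI2, Proposition 1.2]. Let $\omega$ be as in (F2), with $\omega(t)/t\to\infty$ as $t\to0$. Suppose that $v_j\in SBV(U)$ converge to $v$ in measure, with $\|\nabla v_j\|_{L^p}$ and $\int_{J_{v_j}}\omega(|[v_j]|)$ bounded. Then the truncations of $v$ belong to $SBV$, and $\int h(\nabla v)\le\liminf\int h(\nabla v_j)$ for every quasiconvex $h$ with $0\le h\le C(1+|\cdot|^p)$.

**(F4)** [AD]. If $h$ is quasiconvex and $0\le h\le C(1+|\cdot|)$, then $\int h(\nabla v)\,dx+\int h^\infty(dD^sv/d|D^sv|)\,d|D^sv|$ is $L^1$-lower semicontinuous on $BV$.

**(F5)** [BFM, Theorem 3.12]. Let $\mathcal G(v,U)$ be defined for $v\in BV(\Sigma)$ and open $U\subset\Sigma$. Suppose it is the restriction of a Radon measure in $U$, is $L^1(U)$-lower semicontinuous in $v$, and is invariant under translations of $x$ and of $v$. Suppose also that $|Dv|(U)\le\mathcal G(v,U)\le C(|U|+|Dv|(U))$. Then there are densities $F$ and $G$ such that

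$$\mathcal G(v,U)=\int_UF(\nabla v)\,dx+\int_UF^\infty\Big(\frac{dD^cv}{d|D^cv|}\Big)d|D^cv|+\int_{J_v\cap U}G([v],\nu_v)\,d\mathcal H^1. \tag{3}$$

**Lemma 2.** *The function $\mathcal Bg$ is even and upper semicontinuous on $(\mathbb R^3\setminus\{0\})\times\mathbb S^1$. It satisfies $c^{-1}\varphi(|z|\wedge1)\le\mathcal Bg(z,\nu)\le g(z,\nu)$. If $|\tilde z|\le|z|$, then $\mathcal Bg(\tilde z,\nu)\le c^2\mathcal Bg(z,\nu)$.*

*Proof.* Evenness and the upper bound are immediate. The lower bound follows by slicing in the direction $\nu$ and using subadditivity.

Let $w$ be a competitor for $(z,\nu)$, $L$ a linear map and $O$ a rotation. Then $Lw(O^{-1}\cdot)$ is a competitor for $(Lz,O\nu)$. Letting $L,O\to\mathrm{Id}$ and applying the reverse Fatou lemma gives upper semicontinuity. Taking $O=\mathrm{Id}$ and a contraction $L$ with $Lz=\tilde z$ gives the last claim, by (S2). ∎

## 3. A two-dimensional relaxation

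Let $q=p$ in case (I) and $q=1$ in case (II). For a large constant $C_0$, define

$$f(A)=\min\{W_0(A),\,C_0(1+|A|^q)\}.$$

This function is upper semicontinuous and $f(A)\ge C^{-1}|A|^q-C$. Put

$$I_h(v,U)=\int_Uh(\nabla v)\,dx+S(v,U),$$

$$\mathcal R(v,U)=\inf\{\liminf_jI_f(v_j,U):\ v_j\in SBV(U),\ v_j\to v\text{ in measure}\}.$$

By (F1),

$$\mathcal R(v,U)\ge C^{-1}V(v|_U)-C|U|. \tag{4}$$

We will show that the Γ-limit is $\mathcal R(\cdot,\Sigma)$, and then compute $\mathcal R$. In this section $U$ is Lipschitz.

**Lemma 3.** *Let $v\in SBV(U)$ satisfy $\nabla v\in L^q$ and $\int_{J_v}\varphi(|[v]|\wedge1)<\infty$. Then there are $v_j\in PA(U)$ with $v_j\to v$ in $L^1$, $\nabla v_j\to\nabla v$ in $L^q$, and*

$$\limsup_j\int_Uh(\nabla v_j)\le\int_Uh(\nabla v),\qquad\limsup_j\int_{J_{v_j}}k([v_j],\nu_{v_j})\le\int_{J_v}k([v],\nu_v)$$

*for $k\in\{g,\mathcal Bg\}$ and every upper semicontinuous $h$ with $0\le h\le C(1+|\cdot|^q)$.*

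*Proof.* If $\varphi(0+)=0$, apply (F2) with $\omega(t)=t+\varphi(t\wedge1)$; then $\varphi\le C\omega$. Otherwise take $\omega(t)=t$; then $\varphi\le C(1+\omega)$ and $\mathcal H^1(J_v)<\infty$.

In both cases $\int_{J_j\setminus J_v}k(z_j,\nu_j)\to0$. Along a subsequence, $(z_j,\nu_j)\to([v],\nu_v)$ almost everywhere on $J_v$. By subadditivity of $\omega$, we may also assume that $\varphi(|z_j|)$ has an integrable majorant there. The reverse Fatou lemma and the area formula give the surface inequality. The bulk inequality follows from the reverse Fatou lemma as well. ∎

The next lemma removes degenerate gradients. The corrugations used in case (I) follow ideas from [BB, AM].

**Lemma 4.** *If $C_0$ is large enough, then for every $v\in PA(U)$ there are $v_j\in PA_2(U)$ with $v_j\to v$ in $L^\infty$ and $\limsup_jI_{W_0}(v_j,U)\le I_f(v,U)$. In case (I), moreover, $\mathcal Qf=\mathcal QW_0$.*

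*Proof.* Let $A_*=(e_1|e_2)$. Adding $tA_*x$ to $v$ leaves its jumps unchanged and, for all small $t>0$, makes every gradient have rank two. Since $f$ is upper semicontinuous, we may assume $v\in PA_2(U)$. It remains to modify $v$ on each triangle $T$ where its gradient $A$ satisfies $f(A)=C_0(1+|A|^q)$.

*Case (I).* Let $\mathbf n$ be a unit normal to the range of $A$. On $T$, add to $v$ the map

$$\mathbf n\,\min\{\operatorname{dist}(x_1,k^{-1}\mathbb Z),\ \operatorname{dist}(x,\partial T)\}.$$

This changes no jump. The new gradients have rank two and lie in a finite set independent of $k$. Outside a set of area $O(1/k)$ they equal $\tilde A=A\pm\mathbf n\otimes e_1$.

Fix $k$ large. On the triangles with gradient $\tilde A$, repeat the operation in the variable $x_2$, using a unit normal $\tilde{\mathbf n}$ to the range of $\tilde A$. Outside a set carrying arbitrarily small energy, the gradient is now $\hat A=\tilde A\pm\tilde{\mathbf n}\otimes e_2$. We have $|\hat A|\le|A|+2$ and

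$$|\hat A^1\times\hat A^2|^2=|\tilde A^1\times\tilde A^2|^2+|\tilde A^1|^2\ge1 .$$

Testing with $b(\hat A;0,1)$ gives $W_0(\hat A)\le C_0(1+|A|^p)$, as required.

A real-valued quasiconvex $h\le W_0$ is continuous and rank-one convex. The same two splittings give $h(A)\le C_0(1+|A|^p)$ for $A$ of rank two, and hence for all $A$. Thus $h\le f$, which proves $\mathcal Qf=\mathcal QW_0$.

*Case (II).* Take a square grid of mesh $1/k$. On each square compactly contained in $U\cap\operatorname{int}T$, add $(A_*-A)(x-\bar x)$, where $\bar x$ is the centre of the square. The new jumps have size at most $2|A-A_*|/k$ and total length at most $4k|T\cap U|$. Since $\varphi(t)\le Ct$ and $W_0(A)<\infty$, the energy inside $T\cap U$ is at most

$$\big(W_0(A_*)+C|A-A_*|\big)|T\cap U|+o(1)\le C_0(1+|A|)\,|T\cap U|+o(1).\qquad∎$$

Lemmas 3 and 4, the inequality $f\le W_0$ and a diagonal argument give the following.

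**Corollary 5.** *If $\mathcal R(v,U)<\infty$, there are $v_j\in PA_2(U)$ with $v_j\to v$ in measure and $I_{W_0}(v_j,U)\to\mathcal R(v,U)$. In particular, $\nabla v_j$ is bounded in $L^p$, and $\mathcal R(\cdot,U)$ does not change if $C_0$ is increased.*

## 4. Injective recovery sequences

Let $E^+$ be the upper Γ-limit of the functionals $E_\rho$ restricted to cracked embeddings. It is lower semicontinuous in measure.

**Proposition 6.** *For every $v\in PA_2(\Sigma)$ we have $E^+(v)\le I_{W_0}(v,\Sigma)$.*

The idea is as follows. Where sheets of the membrane cross, we punch a row of tiny holes in each sheet. We enlarge the holes elastically until only narrow ligaments remain. The rows are staggered, so that the ligaments of each sheet pass through the holes of the others. With spacing $\delta$ and hole radius of order $r\delta$, the fracture cost is $O(r)$ and the elastic cost is at most $C_r\delta$.

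*Proof.* Keep only the closed triangles $T$ whose interiors meet $\Sigma$. Let $v_T:\mathbb R^2\to\mathbb R^3$ be the injective affine map representing $v$ on $T$. A common edge of $T$ and $T'$ is a *fold* if $v_T=v_{T'}$ on it.

**Step 1: general position.** We may assume:

> **(GP)** If $T\ne T'$ and $e$ is an edge of $T'$, then $v_{T'}(e)\not\subset v_T(\mathbb R^2)$, unless $e$ is a fold shared by $T$ and $T'$.

To see this, add to $v$ a small continuous map that is affine on each triangle. This changes neither the jumps nor the folds. For an endpoint $x$ of $e$, the condition $v_{T'}(x)\in v_T(\mathbb R^2)$ reads

$$\det\big(\nabla v_T\,\big|\,v_{T'}(x)-v_T(x)\big)=0 .$$

This is a polynomial equation in the nodal values of the perturbation. It is nontrivial for a suitable endpoint $x$:

* If some endpoint $x$ is not a vertex of $T$, its nodal value can be varied without changing $v_T$.
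* Otherwise $e$ is a common edge. If it is not a fold, choose $x$ with $v_{T'}(x)-v_T(x)\ne0$. The perturbation leaves this vector fixed and can make $\nabla v_T$ arbitrary.

So (GP) holds for generic perturbations. Since $W_0$ is upper semicontinuous and $E^+$ is lower semicontinuous, it suffices to treat this case.

If $T$ and $T'$ share a fold $e$, their image planes are distinct by (GP). Hence their images meet exactly in $v_T(e)$.

Let $\mathcal D$ be the union of the sets $v_T(T)\cap v_{T'}(T')$ over all pairs $T\ne T'$ sharing no fold. It is a finite union of points and segments. It meets the image of every edge in a finite set. Indeed, suppose that a nondegenerate segment of $v_T(T)\cap v_{T'}(T')$ lies in $v_{T''}(e)$, where $e$ is an edge of $T''$. If $T''\in\{T,T'\}$, this contradicts (GP). Otherwise (GP) forces $e$ to be an edge of all three triangles, which is impossible.

We can therefore choose a finite set $Z\subset\mathbb R^3$, containing all images of vertices, with two properties:

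* $\mathcal D\setminus Z$ is a finite disjoint union of open segments with endpoints in $Z$;
* for each $T$, each of these segments either misses $v_T(T)$ or lies in $v_T(\operatorname{int}T)$.

Let $X=\bigcup_T\big(T\cap v_T^{-1}(Z)\big)$. This finite set contains all vertices.

**Step 2: removing the crossings.** Fix $r\in(0,1/2)$. Parametrize one of the segments of $\mathcal D\setminus Z$ affinely by $\gamma(s)$, $0<s<1$. Let $T_1,\dots,T_n$ be the triangles whose images contain it, and put $\gamma_k=v_{T_k}^{-1}\circ\gamma$. Choose $s_0>0$ such that $\operatorname{dist}(\gamma_k(s),X)<r/2$ for all $k$ and all $s\in(0,1)\setminus[s_0,1-s_0]$.

For small $\delta>0$ and each $k$, consider the intervals

$$\big[(j+k/n)\delta,\ (j+1+k/n)\delta\big],\qquad j\in\mathbb Z,$$

that meet $[s_0,1-s_0]$. For each of them, take the open disc having its image under $\gamma_k$ as a diameter. Do this for every segment of $\mathcal D\setminus Z$.

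The open segments $\gamma_k((0,1))$ so obtained are pairwise disjoint. Hence, for small $\delta$, the discs are pairwise disjoint and compactly contained in the interiors of the triangles. Their radii satisfy $R\le C\delta<r/2$ and $\sum R\le C$, where $C$ depends only on $v$.

Choose a smooth function $h_n$ on $[r/2,\infty)$ such that

$$h_n'>0,\qquad h_n(r/2)=1-\tfrac1{2n},\qquad h_n(t)=t\ \text{ for }t\ge1-\tfrac1{4n}.$$

In a disc with centre $\bar x$ and radius $R$, set

$$\theta(\bar x+Rt\,\mathbf e)=\bar x+R\,h_n(t)\,\mathbf e,\qquad|\mathbf e|=1,\quad r/2<t<1 .$$

Set $\theta(x)=x$ outside the discs. The map $\theta$ is smooth and injective, is the identity near all edges, sends points of $T$ into $T$, and moves points by less than $r/2$. Its gradient lies in a compact set of invertible matrices that does not depend on $\delta$. By construction,

$$s\in[s_0,1-s_0],\ \ \gamma_k(s)\in\operatorname{range}\theta\quad\Longrightarrow\quad\operatorname{dist}\big(s,\delta(\mathbb Z+k/n)\big)\le\frac{\delta}{4n}. \tag{5}$$

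Let $H$ be the union of the open discs $B(\bar x,rR)$ and the open discs $B(x,r)$, $x\in X$. Then

$$|H|+\mathcal H^1(\partial H)\le Cr. \tag{6}$$

Put $P_T=T\setminus H$. We claim that, for $x\in P_T$ and $\tilde x\in P_{T'}$,

$$v_T(\theta x)=v_{T'}(\theta\tilde x)\ \Longrightarrow\ x=\tilde x,\text{ and either }T=T'\text{ or }x\text{ lies on a fold shared by }T,T'. \tag{7}$$

If $T=T'$, or if the triangles share a fold, this follows from Step 1 and the properties of $\theta$. Otherwise the common image lies in $\mathcal D$. Since $\operatorname{dist}(\theta x,X)>r/2$, the image equals $\gamma(s)$ for one of the segments, with $s\in[s_0,1-s_0]$. Then $\theta x=\gamma_k(s)$ and $\theta\tilde x=\gamma_l(s)$ with $k\ne l$. This contradicts (5).

**Step 3: rounding the folds.** Let $e$ be a fold shared by $T$ and $T'$. Let $t_e$ be the signed distance from its line, positive on the side of $T$. Write

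$$v_T=\ell_e+t_ek_e,\qquad v_{T'}=\ell_e-t_ek_e,$$

with $\ell_e$ affine and $k_e\in\mathbb R^3$. Since the two planes are distinct, $\det(\nabla\ell_e|k_e)\ne0$.

Fix a smooth even function $\chi$ with $|\chi'|\le1$ and $\chi(t)=|t|$ for $|t|\ge1$. The map

$$G_e^\varepsilon=\ell_e+\varepsilon\chi(t_e/\varepsilon)k_e$$

is a graph in suitable affine coordinates. It is therefore injective, and its gradient lies in a compact set of rank-two matrices independent of $\varepsilon$. It is unchanged if $T$ and $T'$ are exchanged. Near $P_T$, define

$$w_T=v_T\circ\theta+\sum_{e\text{ fold of }T}\big(\varepsilon\chi(t_e/\varepsilon)-t_e\big)k_e .$$

Recall that $P_T$ contains no vertex. Thus each $x\in P_T$ has a fixed neighbourhood on which, for all small $\varepsilon$, we have $w_T=G_e^\varepsilon$ if $x$ lies on a fold $e$, and $w_T=v_T\circ\theta$ otherwise. Also $w_T\to v_T\circ\theta$ uniformly on $P_T$ as $\varepsilon\to0$.

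We add one more cell, $P_0=\overline H$, and set $w_0(x)=(x,L)$. Here $L$ depends only on $v$ and is so large that the plane $\{x_3=L\}$ misses every $w_T(P_T)$.

For small $\varepsilon$, all pairs of cells satisfy

$$x\in P_i,\ \tilde x\in P_j,\ w_i(x)=w_j(\tilde x)\quad\Longrightarrow\quad x=\tilde x\text{ and }w_i=w_j\text{ near }x. \tag{8}$$

This is clear if one of the cells is $P_0$. Suppose it fails for $T,T'$ along a sequence $\varepsilon\to0$. By compactness and (7), a subsequence of the offending pairs converges to a pair $(x,x)$, where either $T=T'$ or $x$ lies on a shared fold. On a fixed neighbourhood of $x$, the maps $w_T$ and $w_{T'}$ then coincide with a single injective map. This is a contradiction.

Fix such an $\varepsilon<\delta$. Let $w=w_i$ on $P_i$. Let $\Gamma$ be the union of $\partial H$ and the parts outside $H$ of the edges that are not folds. Taking $\varepsilon$ smaller if necessary, we have:

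* $w$ is smooth in $\Sigma\setminus\Gamma$, jumps almost everywhere on $\Gamma\cap\Sigma$, and is bounded by a constant depending only on $v$;
* $\nabla w_i(P_i)$ lies in a compact set of rank-two matrices depending only on $v$ and $r$;
* $\nabla w=A_*$ in $H$, and outside $H$ we have $w=v$ except on a set of area at most $C\delta$;
* $w$ has the same traces as $v$ on $\Gamma\setminus\partial H$.

**Step 4: directors and crack inclinations.** Fix $\eta>0$. The choices in this step depend only on $v$ and $\eta$.

Using (2), choose almost optimal parameters $(\lambda_T,d_T)$ for each $W_0(\nabla v_T)$. Interpolate them to $(0,1)$ near the edges by smooth cutoffs. This gives smooth bounded functions $\lambda,d$ on $\mathbb R^2$, with $d$ valued in a compact subinterval of $\Delta$. Put

$$\widetilde W(x,A)=W\big(A\,|\,b(A;\lambda(x),d(x))\big).$$

By (W), $W$ is bounded on compact subsets of $\{\det\in\Delta\}$. If the transition layers are thin enough, it follows that

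$$\int_\Sigma\widetilde W(x,\nabla v)\,dx\le\int_\Sigma W_0(\nabla v)\,dx+\eta. \tag{9}$$

By continuity in $z$, we can cover $J_v$, up to arbitrarily small length, by finitely many disjoint compact segments in $\Sigma$, on each of which one constant $\zeta\in[-c^2,c^2]$ is almost optimal for $g([v],\nu_v)$. Choose $m\in C_c^\infty(\Sigma;\mathbb R^2)$ with $|m|\le c^2$ and $m=-\zeta\nu_v$ on these segments. In this way we obtain

$$\int_{J_v}\psi\big([v],(\nu_v,-m\cdot\nu_v)\big)\,d\mathcal H^1\le S(v,\Sigma)+\eta. \tag{10}$$

**Step 5: thickening.** We prescribe the determinant by the device of [CD]. Put $b_i=b(\nabla w_i;\lambda,d)$. For $x$ near $P_i$ and small $|t|$, the implicit function theorem gives a smooth $\beta_i(x,t)$ with $\beta_i(x,0)=0$ and

$$\int_0^{\beta_i(x,t)}\det\big(\nabla w_i(x)+s\nabla b_i(x)\,\big|\,b_i(x)\big)\,ds=t\,d(x).$$

The map $Y_i(x,t)=w_i(x)+\beta_i(x,t)b_i(x)$ satisfies

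$$\det\nabla Y_i=\partial_t\beta_i\,\det(\nabla w_i+\beta_i\nabla b_i\,|\,b_i)=d(x),\qquad\nabla Y_i(x,0)=(\nabla w_i|b_i).$$

The construction is local in $x$. Hence $Y_i=Y_j$ over any open set on which $w_i=w_j$.

For small $\rho$, the map $\Lambda(x,t)=(x+t\,m(x),t)$ is a diffeomorphism of $\Sigma_\rho$ onto itself. Define

$$y=Y_i\ \text{ on }\Lambda\big((P_i\cap\Sigma)\times(-\tfrac\rho2,\tfrac\rho2)\big),\qquad K=\Lambda\big((\Gamma\cap\Sigma)\times(-\tfrac\rho2,\tfrac\rho2)\big).$$

The shear $\Lambda$ only determines where the cracks lie, so it does not affect the determinant. The map $y$ is well defined and smooth outside $K$, and $\nabla y$ lies in a compact subset of $\{\det\in\Delta\}$.

For small $\rho$, the map $y$ is injective on $\Sigma_\rho\setminus K$. Otherwise, along a sequence $\rho\to0$, there would be distinct points with the same image under some $Y_i$ and $Y_j$, converging to $(x,0)$ and $(\tilde x,0)$ with $x\in P_i$ and $\tilde x\in P_j$. By (8), $x=\tilde x$ and $Y_i=Y_j$ near $(x,0)$. This contradicts the inverse function theorem.

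Thus $u_\rho(x',x_3)=y(x',\rho x_3)$ is a cracked embedding, and $u_\rho\to w$ almost everywhere.

Parametrize $K$ by arclength on $\Gamma$ and by $t$. Its vector area element is $(\nu_w,-m\cdot\nu_w)+O(\rho)$, and the jump of $y$ is $[w]+O(\rho)$. Upper semicontinuity and the reverse Fatou lemma give

$$E^+(w)\le\int_\Sigma\widetilde W(x,\nabla w)\,dx+\int_{\Gamma\cap\Sigma}\psi\big([w],(\nu_w,-m\cdot\nu_w)\big)\,d\mathcal H^1 .$$

By (6), (9), (10) and the properties listed in Step 3,

$$E^+(w)\le I_{W_0}(v,\Sigma)+2\eta+C_\eta r+C_{\eta,r}\,\delta,\qquad|\{w\ne v\}|\le C(r+\delta).$$

Let $r\to0$, choosing $\delta=\delta(r)\to0$ so that $C_{\eta,r}\delta\to0$. Use the lower semicontinuity of $E^+$, and then let $\eta\to0$. ∎

## 5. The Γ-limit is the relaxation

**Proposition 7.** *We have $E^+(v)\le\mathcal R(v,\Sigma)$ for every measurable $v$. Conversely, suppose $u_\rho\to u$ in measure and $\liminf E_\rho(u_\rho)<\infty$. Then $u(x)=v(x')$ for some $v$, and $\mathcal R(v,\Sigma)\le\liminf E_\rho(u_\rho)$.*

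*Proof.* The first claim follows from Corollary 5 and Proposition 6.

For the converse, pass to a sequence realizing the liminf. By (W) and (S2),

$$|D_3\tau_a(u_\rho)|(\Omega)\le\int_\Omega|\partial_3u_\rho|\,dx+\int_{J_{u_\rho}}(|[u_\rho]|\wedge4a)\,|\nu_3|\,d\mathcal H^2\le C_a\,\rho\,(1+E_\rho(u_\rho)).$$

Hence every $\tau_a(u)$ is independent of $x_3$, and so is $u$.

For $w\in SBV(\Omega)$, almost every section $w(\cdot,t)$ belongs to $SBV(\Sigma)$. Slicing and the coarea formula on $J_w$ give

$$\int_{-1/2}^{1/2}I_f(w(\cdot,t),\Sigma)\,dt=\int_\Omega f(\nabla'w)\,dx+\int_{J_w}g([w],\nu_w')\,d\mathcal H^2 .$$

Take $w=\tau_a(u_\rho)$ and let $a\to\infty$. The integrands on the right are dominated by $C(1+|\nabla'u_\rho|^q)$ and $c^2g([u_\rho],\nu')$. So the right side converges to the same expression for $u_\rho$, which is at most $E_\rho(u_\rho)$. Fatou's lemma yields

$$\int_{-1/2}^{1/2}\mathcal R(u_\rho(\cdot,t),\Sigma)\,dt\le E_\rho(u_\rho).$$

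Along a subsequence, $u_\rho(\cdot,t)\to v$ in measure for almost every $t$. Fatou's lemma and the lower semicontinuity of $\mathcal R$ finish the proof. ∎

It remains to prove that $\mathcal R(\cdot,\Sigma)=E_0$.

## 6. The surface density

We first record an averaged truncation estimate of the kind used in [CDSZ]. Call levels $0<a_1<\dots<a_{N+1}$ *admissible* if, for each $k\le N$,

$$a_{k+1}\ge3a_k,\qquad g(z,\nu)\le g(\tilde z,\nu)\ \text{ whenever }|z|\le a_k,\ |\tilde z|\ge a_{k+1}-a_k .$$

By (S3), admissible levels exist with $a_1$ arbitrarily large. In case (II) they also exist with $a_{N+1}$ arbitrarily small: choose them in decreasing order, using $\varphi(0+)=0$ and (S2).

**Lemma 8.** *Let the levels be admissible, let $\ell$ be affine, and let $v\in SBV(U)$. Put $v^k=\ell+\tau_{a_k}(v-\ell)$. Then*

$$\frac1N\sum_{k=1}^NS(v^k,U)\le\Big(1+\frac CN\Big)S(v,U),$$

$$\frac1N\sum_{k=1}^NI_f(v^k,U)\le\Big(1+\frac CN\Big)I_f(v,U)+C_\ell\,|\{|v-\ell|>a_1\}| .$$

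*Proof.* At a jump point, suppose that neither of the numbers $|v^\pm-\ell|$ lies in $(a_k,a_{k+1})$. Then one of three things happens: the jump is unchanged, it disappears, or a jump of size at least $a_{k+1}-a_k$ becomes one of size at most $a_k$. In each case its cost does not increase. There are at most two other indices $k$, and for these the cost grows by a factor at most $c^2$.

The gradient is unchanged where $|v-\ell|\le a_k$. It equals $\nabla\ell$ where $|v-\ell|\ge a_{k+1}$. On the remaining sets, which are disjoint for different $k$, we have $f(\nabla v^k)\le Cf(\nabla v)+C_\ell$. Summing over $k$ gives both estimates. ∎

**Lemma 9.** *If $U$ is Lipschitz and $v\in PA(U)$, then*

$$\mathcal R(v,U)\le\int_U\mathcal Qf(\nabla v)\,dx+\int_{J_v}\mathcal Bg([v],\nu_v)\,d\mathcal H^1.$$

*Proof.* Fix $\eta>0$. Let $x_0\in J_v$ lie inside an edge and be a Lebesgue point of $\mathcal Bg([v],\nu)$ along that edge. Near $x_0$, write $v=\ell(x)+z(x)\mathbf 1_{\{(x-x_0)\cdot\nu>0\}}$, with $\ell$ and $z$ affine and $z_0=z(x_0)\ne0$.

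Choose a competitor $w$ with $S(w,Q_\nu)<\mathcal Bg(z_0,\nu)+\eta$. In the square $x_0+rQ_\nu$, replace $v$ by

$$\ell(x)+L(x)\,w\Big(\frac{x-x_0}r\Big),\qquad L(x)=\mathrm{Id}+\frac{(z(x)-z_0)\otimes z_0}{|z_0|^2}.$$

Since $L(x)z_0=z(x)$, this map agrees with $v$ near the boundary of the square. Its bulk energy is $O(r^2)$, and its surface energy is $r(S(w,Q_\nu)+o(1))$. For all small $r$, its total energy is therefore at most

$$\int_{J_v\cap(x_0+rQ_\nu)}\mathcal Bg([v],\nu)\,d\mathcal H^1+2\eta r .$$

By Vitali's theorem, finitely many disjoint such squares with $r<\eta$ cover $J_v$ up to length $\eta$. Their total area is $O(\eta)$.

Cover the rest of $U$, up to area $\eta$, by finitely many disjoint small squares on which $v$ is affine. In each, add a uniformly small $W_0^{1,\infty}$ map that is $\eta$-optimal in Dacorogna's formula for $\mathcal Qf$ [D, Theorem 6.9]. Letting $\eta\to0$ proves the claim. ∎

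For the lower bound we replace maps by piecewise constant ones, following [A, CFI2]. To treat every superlinear $\varphi$, we average the energy itself over grid shifts, and we select a range of jump sizes that carries little energy.

**Proposition 10.** *Let $v_j\in SBV(U)$ converge in measure to $v\in GBV_\star(U)$, with $\nabla v_j$ bounded in $L^p$. Then*

$$\int_{J_v}\mathcal Bg([v],\nu_v)\,d\mathcal H^1\le\liminf_jS(v_j,U).$$

*Proof.* **Step 1: blow-up.** We may assume that the liminf is a finite limit. We may also assume that the measures $S(v_j,\cdot)$ converge weakly\* to a measure $\mu$, and that $|\nabla v_j|\rightharpoonup\kappa$ in $L^p$.

For $\mathcal H^1$-almost every $x_0\in J_v$, writing $\nu=\nu_v(x_0)$ and $Q=Q_\nu$, we have

$$\frac1r\int_{x_0+rQ}\kappa\,dx\to0,\qquad\frac{\mu(x_0+rQ)}r\to\Theta(x_0)<\infty\qquad(r\to0),$$

and $\int_{J_v}\Theta\,d\mathcal H^1\le\mu(U)$. This follows by covering $J_v$ with countably many $C^1$ curves and differentiating measures. Fix such a point and put $z=[v](x_0)$. It suffices to prove $\mathcal Bg(z,\nu)\le\Theta:=\Theta(x_0)$.

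Choose $r_n\to0$ with $\mu(\partial(x_0+r_nQ))=0$, and then choose $j_n$ large enough. The maps $w_n(x)=v_{j_n}(x_0+r_nx)-v^-(x_0)$ satisfy

$$w_n\to u_{z,\nu}\text{ in measure},\qquad\int_Q|\nabla w_n|\,dx\to0,\qquad S(w_n,Q)\to\Theta .$$

Fix $\eta\in(0,1)$ and an integer $N\ge1/\eta$. Apply Lemma 8 with $\ell=0$ and $a_1>|z|$. We may then assume that $|w_n|\le M$ for a constant $M$, that the first two convergences still hold, and that $\limsup S(w_n,Q)\le\Theta+C\eta$. Here and below, $C$ does not depend on $\eta$ or $n$.

We will construct, along a subsequence, maps $\hat w_n\in BV(Q)$ taking finitely many values, such that

$$\limsup_nS(\hat w_n,Q)\le\Theta+C\eta,\qquad\int_Q\varphi(|\hat w_n-u_{z,\nu}|)\,dx\to0. \tag{11}$$

This suffices. By Fubini's theorem, we can choose $t_n\in(1-\eta,1)$ so that replacing $\hat w_n$ by $u_{z,\nu}$ outside $t_nQ$ costs $o(1)$ on $\partial(t_nQ)$. The resulting map is a competitor in the cell formula. Hence $\mathcal Bg(z,\nu)\le\Theta+C\eta+\eta\,g(z,\nu)$, and we let $\eta\to0$.

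**Step 2: proof of (11) in case (II).** We have $w_n\to u_{z,\nu}$ in $L^1$. By Lemma 3, we may replace $w_n$ by maps in $PA(Q)$ while keeping this convergence, the gradient convergence and the energy bound.

Take a fine square grid. On each intersection of a triangle with a grid square, replace the affine map by its value at the centre of the square. As the mesh tends to zero, these maps converge uniformly to $w_n$. Their energy on the old edges converges to $S(w_n,Q)$, since $g$ is continuous in $z$, including at $z=0$. Because $\varphi(t)\le Ct$, the new jumps cost at most $C\int_Q|\nabla w_n|+o(1)$. A sufficiently fine grid for each $n$ gives (11).

**Step 3: proof of (11) in case (I).** Put $\delta_0=\min\{1/5,|z|\}$. Given $\delta_i$, use equicontinuity to choose $\varepsilon_i<\delta_i/8$ such that

$$g(\tilde\zeta,\cdot)\le(1+\eta)\,g(\zeta,\cdot)\quad\text{if }\delta_i\le|\zeta|\le2M\text{ and }|\tilde\zeta-\zeta|\le4\varepsilon_i. \tag{12}$$

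Then use $\varphi(t)/t\to\infty$ to choose $\delta_{i+1}<\varepsilon_i$ such that

$$\frac{\varphi(\varepsilon_i)}{\varepsilon_i}\le\eta\,\frac{\varphi(s)}s\quad\text{for }0<s\le\delta_{i+1}. \tag{13}$$

The intervals $(\delta_{i+1},\delta_i)$, $0\le i<N$, are disjoint. Along a subsequence there is therefore a fixed $i$ with

$$S\big(w_n,\{\delta_{i+1}<|[w_n]|<\delta_i\}\big)\le\eta\,S(w_n,Q). \tag{14}$$

Write $\varepsilon=\varepsilon_i$. For $\xi$ uniformly distributed in $[0,\varepsilon)^3$, divide the target space into cubes with vertices in $\xi+\varepsilon\mathbb Z^3$. Let $\pi_\xi$ send the cube containing $0$ to $0$, the cube containing $z$ to $z$, and every other cube to its centre. Then $|\pi_\xi-\mathrm{id}|\le2\varepsilon$.

By the coarea formula, for almost every $\xi$ the map $\pi_\xi(w_n)$ belongs to $BV(Q)$ and takes finitely many values. By Fubini's theorem, for almost every $\xi$ its traces are $\pi_\xi(w_n^\pm)$ almost everywhere on $J_{w_n}$. We estimate its surface energy on three sets.

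*Outside $J_{w_n}$.* The jumps have size at most $4\varepsilon$. The coarea formula for the components of $w_n$ bounds their expected length by $C\varepsilon^{-1}\int_Q|\nabla w_n|$. Since $\varepsilon$ is fixed, their expected cost tends to zero.

*Where $|[w_n]|\ge\delta_i$.* By (12), the cost is at most $(1+\eta)S(w_n,Q)$.

*Where $0<s:=|[w_n]|<\delta_i$.* The two traces lie in different cubes with probability at most $\min\{1,\sqrt3\,s/\varepsilon\}$. So the expected cost per unit length is at most

$$c\,\min\{1,\sqrt3\,s/\varepsilon\}\,\varphi(s+4\varepsilon).$$

If $s\ge\varepsilon$, this is at most $5c\varphi(s)$. If $s<\varepsilon$, it is at most $Cs\,\varphi(\varepsilon)/\varepsilon\le C\varphi(s)$. If $s\le\delta_{i+1}$, then (13) improves the bound to $C\eta\varphi(s)$.

By (14), the expected cost on the first and third sets together is at most $C\eta+o(1)$.

With probability at least $1/2$, both $0$ and $z$ have distance at least $\varepsilon/24$ from all grid planes. Indeed, each of the six coordinate conditions fails with probability $1/12$. We can therefore choose $\xi_n$ in this event such that the cost on the first and third sets is at most $2C\eta+o(1)$.

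Put $\hat w_n=\pi_{\xi_n}(w_n)$. This gives the first part of (11). The maps $\hat w_n$ are uniformly bounded and equal $u_{z,\nu}$ wherever $|w_n-u_{z,\nu}|<\varepsilon/24$. This gives the second part. ∎

## 7. Proof of Theorem 1

By Proposition 7, it suffices to compute $\mathcal R(\cdot,\Sigma)$.

### Case (I)

Suppose $\mathcal R(v,\Sigma)<\infty$, and take $v_j$ from Corollary 5. By (4), $v\in GBV_\star(\Sigma)$. Apply (F3) with $\omega(t)=\min\{\varphi(t\wedge1),\sqrt t\}$ and $h=\mathcal Qf=\mathcal QW_0$. It gives $D^cv=0$ and the lower bound for the bulk term. Proposition 10 gives the lower bound for the surface term. Hence $E_0(v)\le\mathcal R(v,\Sigma)$.

Conversely, suppose $E_0(v)<\infty$. Since $\mathcal QW_0\ge c^{-1}|\cdot|^p-c$, we have $\nabla v\in L^p$. By Lemma 2, $\int_{J_v}\varphi(|[v]|\wedge1)<\infty$. So Lemma 3 applies to $\tau_a(v)$. Together with Lemma 9 and the lower semicontinuity of $\mathcal R$, it gives

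$$\mathcal R(\tau_a(v),\Sigma)\le E_0(\tau_a(v)).$$

As $a\to\infty$, the integrands on the right are eventually equal, at almost every point, to those of $E_0(v)$. They are dominated by $C(1+|\nabla v|^p)$ and $c^2\mathcal Bg([v],\nu_v)$. Therefore $\mathcal R(v,\Sigma)\le E_0(v)$.

### Case (II)

**Step 1: truncation.** Suppose $\mathcal R(v,U)<\infty$, and let $v_j$ be a sequence attaining it. For each $N$, apply Lemma 8 with $\ell=0$ and $a_1\ge N$. Along a subsequence in $j$, a single level $\alpha_N\ge N$ satisfies

$$\limsup_jI_f(\tau_{\alpha_N}(v_j),U)\le(1+C/N)\,\mathcal R(v,U)+C\,|\{|v|\ge N\}| .$$

Also $\tau_{\alpha_N}(v_j)\to\tau_{\alpha_N}(v)$ in $L^1$. Together with lower semicontinuity, this yields

$$\mathcal R(\tau_{\alpha_N}(v),U)\to\mathcal R(v,U). \tag{15}$$

If $v\in L^1$, a diagonal argument shows moreover that $\mathcal R(v,U)$ is attained by a sequence converging in $L^1(U)$.

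**Step 2: representation on $BV$.** Let $v\in BV(\Sigma)$. Smooth approximation gives

$$\mathcal R(v,U)\le C(|U|+|Dv|(U)). \tag{16}$$

Let $U_0\Subset U_1$ and $U_2$ be open subsets of $\Sigma$. Take $L^1$-convergent sequences $v_j^1$ and $v_j^2$ attaining $\mathcal R(v,U_1)$ and $\mathcal R(v,U_2)$. Choose $\chi\in C_c^\infty(U_1)$ with $\chi=1$ on $U_0$. On $U_0\cup U_2$, use $v_j^1$ where $\chi>t$ and $v_j^2$ elsewhere. By the coarea formula and the bound $\varphi(s)\le Cs$, there is $t=t_j\in(0,1)$ for which the new jump costs at most $C\|v_j^1-v_j^2\|_{L^1(U_1\cap U_2)}$. This tends to zero, so

$$\mathcal R(v,U_0\cup U_2)\le\mathcal R(v,U_1)+\mathcal R(v,U_2).$$

Together with (16), this gives inner regularity and subadditivity. Monotonicity and superadditivity on disjoint sets are immediate. By the De Giorgi–Letta criterion [AFP, Theorem 1.53], $\mathcal R(v,\cdot)$ is the restriction of a Radon measure.

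Apply (F5) to $\mathcal R(v,U)+|Dv|(U)$, and then subtract $|Dv|(U)$. This shows that $\mathcal R$ has the form (3) on $BV(\Sigma)$, with

$$F(A)\,|U|=\mathcal R(x\mapsto Ax,\,U).$$

Thus $0\le F\le f$, and (4) gives $F(A)\ge C^{-1}|A|-C$. Lower semicontinuity along periodic oscillations shows that $F$ is quasiconvex. Having linear growth, it is Lipschitz.

**Step 3: the surface density is $\mathcal Bg$.** Take a translate of $u_{z,\nu}$ and a rectangle $U\subset\Sigma$ bisected by its jump line, with sides of length $L$ parallel to that line. Corollary 5 and Proposition 10 give a lower bound, and Lemma 9 gives an upper bound:

$$L\,\mathcal Bg(z,\nu)\le F(0)|U|+L\,G(z,\nu)\le f(0)|U|+L\,\mathcal Bg(z,\nu).$$

Let the height of the rectangle tend to zero. We obtain $G=\mathcal Bg$, and hence $\mathcal R(\cdot,\Sigma)=E_0$ on $BV(\Sigma)$.

**Step 4: extension to $GBV_\star$.** Outside $GBV_\star(\Sigma)$ we have $\mathcal R=\infty$, by (4). For $v\in GBV_\star(\Sigma)$ we have $E_0(\tau_a(v))\to E_0(v)$ as $a\to\infty$. If $E_0(v)<\infty$, this follows from the chain rule, Lemma 2 and dominated convergence. Otherwise it follows from Fatou's lemma.

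Lower semicontinuity now gives $\mathcal R(v,\Sigma)\le E_0(v)$. If $\mathcal R(v,\Sigma)$ is finite, (15) gives equality.

**Step 5: characterization of $F$.** Assume that the uniform limit $g^0$ exists, and fix a square $U\subset\Sigma$.

The staircase maps $k^{-1}\lfloor kx\cdot\nu\rfloor z$ converge to $(z\otimes\nu)x$. Their energies $I_f$ converge to $(f(0)+g^0(z,\nu))|U|$. Replacing $z$ by $tz$ and letting $t\to\infty$ gives $F^\infty(z\otimes\nu)\le g^0(z,\nu)$. Since $F$ is Lipschitz and rank-one convex,

$$F(A+z\otimes\nu)-F(A)\le F^\infty(z\otimes\nu)\le g^0(z,\nu).$$

So $F$ satisfies (1).

Now let $h$ be any real-valued quasiconvex function satisfying (1). Replacing $h$ by $\max\{h,0\}$, we may assume $h\ge0$. By (1), $h$ is Lipschitz and $h^\infty(z\otimes\nu)\le g^0(z,\nu)$. By Corollary 5 we may increase $C_0$ without changing $F$, and so assume $h\le f$.

Let $\ell(x)=Ax$. Choose $v_j\to\ell$ in measure with $I_f(v_j,U)\to F(A)|U|$. Given $\eta>0$ and $N$, choose admissible levels so small that $g^0(z,\nu)\le(1+\eta)g(z,\nu)$ for $|z|\le4a_N$. Lemma 8 provides maps $\tilde v_j\to\ell$ in $L^1$, with jumps of size at most $4a_N$, such that

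$$\limsup_jI_f(\tilde v_j,U)\le(1+C/N)\,F(A)|U| .$$

By (F4),

$$h(A)|U|\le\liminf_j\Big(\int_Uh(\nabla\tilde v_j)\,dx+\int_{J_{\tilde v_j}}h^\infty([\tilde v_j]\otimes\nu_{\tilde v_j})\,d\mathcal H^1\Big)\le(1+\eta)(1+C/N)\,F(A)|U| .$$

Let $\eta\to0$ and $N\to\infty$. Then $h\le F$, which completes the proof of Theorem 1. ∎
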